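\documentclass[final]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\begin{frontmatter}

\title{A Short Proof that IC-planar Graphs are RAC Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{IC-planar} if it can be drawn so that no edge is crossed twice
and the crossed edges form a matching. Brandenburg, Didimo, Evans, Kindermann,
Liotta, and Montecchiani proved that, from such a drawing of an $n$-vertex
graph, one can compute in $O(n^3)$ time a straight-line IC-planar grid drawing
with right angle crossings (RAC). We give a short proof of this theorem. It rests
on the observation that it suffices to make one edge of every crossing vertical:
a horizontal stretch then brings all crossing angles close to $90^\circ$, and
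moving one vertex per crossing makes them exact. The algorithm computes one
$st$-numbering, solves one linear system, and applies one explicit formula. Its
coordinates have $O(n\log n)$ bits.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{se:introduction}

Edge crossings make a drawing of a graph harder to read, but experiments indicate
that they do less harm when the crossing angles are large~\cite{hhe}. This has
motivated the study of graphs that are ``beyond planar'', in the sense that they
can be drawn with crossings of a restricted kind. In a \emph{1-planar} drawing no
edge is crossed twice. In a straight-line \emph{RAC} drawing any two crossing
edges are perpendicular~\cite{del}. Neither of the two resulting graph classes
contains the other~\cite{el}.

The \emph{IC-planar} graphs~\cite{albertson} are those having a 1-planar drawing
whose crossed edges form a matching. Brandenburg \emph{et al.}~\cite[Theorem~2]{bdeklm}
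showed that they are all RAC graphs, by means of a cubic-time drawing algorithm.
Chaplick \emph{et al.}~\cite{clwz} adapted that algorithm so that it preserves the
input embedding whenever a straight-line drawing can do so. The theorem fails if
two crossings are allowed to share one vertex~\cite{bbhnr}.

The proof in~\cite{bdeklm} inserts the vertices in a canonical ordering with the
shift method, and makes one edge of each crossing vertical and the other
horizontal. It adds two geometric operations to the shift method and
distinguishes three cases, according to the order of the endpoints of a crossing.
In these cases it removes and reinserts parts of the drawing, modifies the
ordering, and controls slopes to retain planarity.

\smallskip\noindent{\bf Our Contribution.}
We prove the same theorem with no incremental construction and no geometric case
analysis.

\begin{itemize}
\item We show that the horizontal edges are unnecessary. Once one edge of each
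crossing is vertical, an explicit formula produces all the right angles at the
same time (Lemma~\ref{le:stretch}). Being vertical is a condition on
$x$-coordinates only, so these can be chosen first (Lemma~\ref{le:x}), and the
$y$-coordinates can be left to a linear system (Lemma~\ref{le:y}).

\item We conclude that every $n$-vertex IC-plane graph has a straight-line
IC-planar RAC grid drawing that can be computed in $O(n^3)$ time
(Theorem~\ref{th:main}). The proof also bounds the length of the coordinates by
$O(n\log n)$ bits.
\end{itemize}

To our knowledge, the reduction to vertical edges is new. The steps that prepare
it adapt known ideas. Enclosing each crossing in an empty quadrangle is standard;
see~\cite{bdeklm,clwz}. Contracting these quadrangles, computing an
$st$-numbering, and expanding them again is due to Liotta and
Montecchiani~\cite[Lemma~1]{lm}, who used it for visibility drawings. Our
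Lemma~\ref{le:x} is a form of their lemma, with a short argument in place of their
case distinction. Brandenburg~\cite{b} uses the same contraction to obtain
\emph{rhomboidal} $st$-numberings, and discusses RAC drawings in that context.
Choosing the weights in Tutte's method so that one coordinate is preserved is the
approach taken by Kleist \emph{et al.}~\cite{kklsss} to reprove a theorem of Hong
and Nagamochi~\cite{hn}. We prove all of these steps in the form we need, using
only the classical tools recalled in Section~\ref{se:preliminaries}.

Section~\ref{se:vertical} constructs the drawing with vertical edges, and
Section~\ref{se:rac} turns it into a RAC drawing. Two questions are raised in
Section~\ref{se:open}.

\section{Preliminaries}\label{se:preliminaries}

All graphs are simple and nonempty. A drawing is \emph{IC-planar} if each edge has
at most one crossing and no two crossed edges have a common endpoint. Thus every
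crossing has four distinct endpoints, and different crossings have disjoint sets
of endpoints. An \emph{IC-plane} graph is a graph given with the embedding of such
a drawing. In a \emph{grid drawing} all vertices have integer coordinates.

We follow two conventions of~\cite{bdeklm}. First, an arithmetic operation counts
as one step. Second, the embedding of the output may differ from that of the
input. The latter cannot be avoided, because some IC-planar embeddings have no
straight-line realization~\cite{thomassen}.

A \emph{triangulation} is a plane graph whose faces are all bounded by 3-cycles.
Every plane graph with at least three vertices can be completed to a triangulation
in linear time by adding edges. We also use $st$-numberings, and Floater's
weighted version of Tutte's theorem.

\begin{fact}[\cite{et}]\label{fa:st}
Let $(s,t)$ be an edge of a biconnected graph. In linear time one can order the
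vertices so that $s$ is first, $t$ is last, and every other vertex has both an
earlier and a later neighbor.
\end{fact}

\begin{fact}[\cite{tutte,floater97,floater03}]\label{fa:tutte}
Let $T$ be a triangulation whose three outer vertices are placed at non-collinear
points. For each inner vertex $v$ and each neighbor $u$ of $v$, let $w_{vu}>0$
(symmetry is not required). Then the equations
\[
  \sum_{u\text{ adjacent to }v} w_{vu}\,\bigl(p(u)-p(v)\bigr)=0
  \qquad\text{for all inner vertices } v
\]
have a unique solution for the positions $p(v)\in\mathbb R^2$ of the inner
vertices. This solution gives a planar straight-line drawing of $T$ with the same
faces and the same outer face.
\end{fact}

\section{Straight-line drawings with a vertical edge in each crossing}
\label{se:vertical}

We first put the input into a normal form. A \emph{frame} is a connected plane
graph $S$ with the following properties.
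\begin{enumerate}[label={\bfseries (c\arabic*)}]
\item\label{c:faces} The outer face is bounded by a 3-cycle $(s,z,t)$. Every inner
face is bounded by a 3-cycle or by a 4-cycle; in the second case it is called a
\emph{quadrangle}.
\item\label{c:disjoint} The quadrangles are pairwise vertex-disjoint and contain
none of $s,z,t$.
\item\label{c:chord} Opposite corners of a quadrangle are not adjacent in $S$.
\end{enumerate}
Let $S^\times$ be the IC-plane graph obtained from $S$ by drawing both diagonals
inside each quadrangle.

\begin{lemma}\label{le:frame}
Given an IC-plane graph $G$ with $n$ vertices, one can compute in $O(n)$ time a
frame $S$ with $O(n)$ vertices such that $G$ is a subgraph of $S^\times$, and $G$
and $S^\times$ have the same pairs of crossing edges.
\end{lemma}

\begin{proof}
Replace each crossing by a dummy vertex $o$, and let $a,b,c,d$ be its neighbors in
cyclic order. Delete those of the edges $(a,b)$, $(b,c)$, $(c,d)$, $(d,a)$ that are
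present; by IC-planarity they are uncrossed. Then draw all four of them closely
along the edges at $o$, so that $o$ is surrounded by four triangular faces. Enclose
the whole drawing in a new 3-cycle $(s,z,t)$, and complete the resulting plane graph
to a triangulation. This affects neither the outer face nor the faces at dummy
vertices.

The completion may have added an edge between two opposite neighbors of a dummy
vertex. The two faces at such an edge are inner faces without dummy vertices, and
their third vertices are distinct because the triangulation is not a single
3-cycle. Subdivide the edge and join the new vertex to these two third vertices.
The result is again a triangulation, and every new edge is incident to the new
vertex. Hence at most two such steps per crossing remove all edges of this kind.
Deleting the dummy vertices now leaves the required frame.
\end{proof}

Next we choose the $x$-coordinates. Throughout, $N$ denotes the number of vertices
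of the frame $S$.

\begin{lemma}\label{le:x}
In $O(N)$ time one can compute a map $x\colon V(S)\to\{0,\dots,3N\}$ with
$x(s)<x(z)<x(t)$, and name the corners of each quadrangle $a,b,c,d$ in cyclic order,
so that:
\begin{enumerate}[label=(\roman*)]
\item\label{x:quad} $x(a)+1=x(b)=x(d)=x(c)-1$ for each quadrangle;
\item\label{x:between} each inner vertex has a neighbor with smaller $x$ and a
neighbor with larger $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $V(S)$ into \emph{groups}: the corners of each quadrangle form one group,
and every other vertex forms a group by itself. Let $H$ be the graph of the groups,
two of them being adjacent if an edge of $S$ joins them.

We claim that $H$ is biconnected. Let $B$ be a group. By~\ref{c:faces}
and~\ref{c:disjoint}, all faces around $B$ are triangles. If $B$ is a quadrangle,
then by~\ref{c:chord} the triangle on each of its sides has its third vertex
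outside $B$; in particular, every corner has a neighbor outside $B$. List the edges
leaving $B$ in their cyclic order around $B$. Two consecutive ones lie on a common
triangle, so their ends outside $B$ are equal or adjacent. Thus the neighbors of $B$
induce a connected graph, and so $S-B$ is connected. This proves the claim.

Let $B_0=\{s\},B_1,\dots,B_h=\{t\}$ be the order of $H$ given by Fact~\ref{fa:st}.
For $0<i<h$, the groups before $B_i$ together induce a connected subgraph of $S$,
since from each of them we can descend to $s$. Symmetrically, so do the groups
after $B_i$.

Let $B_i$ be a quadrangle. Call a corner \emph{early} if it has a neighbor in an
earlier group, and \emph{late} if it has a neighbor in a later group. Every corner
is of at least one kind, and both kinds occur. We show that some early corner is
opposite to a late corner. Suppose not. Then the corner opposite to an early corner
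is early too, and neither of the two is late. So one of the other two corners is
late, and by symmetry both are. Join the two early corners by a path through earlier
groups, and the two late corners by a path through later groups. These paths are
disjoint, run outside the quadrangle, and have alternating ends on its boundary.
This contradicts planarity.

We can therefore name the corners so that $a$ is early and $c$ is late. Set
$x(v)=3i$ for all $v\in B_i$, except that $x(a)=3i-1$ and $x(c)=3i+1$ if $B_i$ is a
quadrangle. Then~\ref{x:quad} holds, and vertices in earlier groups have strictly
smaller values. Hence~\ref{x:between} holds for every inner vertex that forms a
group by itself. In a quadrangle, $b$ and $d$ lie between their neighbors $a$ and
$c$, corner $a$ lies between an earlier neighbor and $b$, and corner $c$ lies between
$b$ and a later neighbor.
\end{proof}

The $y$-coordinates come from Fact~\ref{fa:tutte}, with weights for which the chosen
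$x$-coordinates already satisfy the equations. Put $W=(6N^3)^N$.

\begin{lemma}\label{le:y}
In $O(N^3)$ time one can compute a map $y\colon V(S)\to\{0,\dots,W\}$ such that
placing each vertex $v$ at $(x(v),y(v))$ gives a straight-line drawing of $S^\times$
in which the two diagonals of each quadrangle cross and no other edges cross.
\end{lemma}

\begin{proof}
Let $T$ be the triangulation obtained from $S$ by adding the diagonal $(a,c)$ of
each quadrangle; it is simple by~\ref{c:disjoint} and~\ref{c:chord}. For an inner
vertex $v$, let $\ell_v$ and $r_v$ be the sums of $|x(u)-x(v)|$ over the neighbors
$u$ of $v$ in $T$ with $x(u)<x(v)$ and with $x(u)>x(v)$, respectively. Both are
positive integers by Lemma~\ref{le:x}\ref{x:between}. Set $w_{vu}=r_v$ if
$x(u)<x(v)$, and $w_{vu}=\ell_v$ otherwise. Then
\[
  \sum_{u} w_{vu}\bigl(x(u)-x(v)\bigr)=-r_v\ell_v+\ell_v r_v=0 .
\]
Place $s,z,t$ at $(x(s),0)$, $(x(z),1)$, $(x(t),0)$ and apply Fact~\ref{fa:tutte}. By
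uniqueness, each vertex $v$ has first coordinate $x(v)$ in the resulting planar
drawing of $T$.

Consider a quadrangle. The triangles $(a,b,c)$ and $(a,c,d)$ are inner faces of $T$,
so $b$ and $d$ lie on opposite sides of the line through $a$ and $c$. By
Lemma~\ref{le:x}\ref{x:quad}, both lie on the vertical line through the midpoint of
$(a,c)$. The segment $(b,d)$ therefore passes through this midpoint and stays within
the two faces. It crosses $(a,c)$ and nothing else. Adding these segments gives the
desired drawing of $S^\times$, except that its second coordinates are rational
numbers in $[0,1]$.

These numbers solve a nonsingular system $Ay=\beta$ with integer coefficients and
fewer than $N$ unknowns. By Cramer's rule, they become integers when we scale the
drawing vertically by $|\det A|$. Every weight is at most $3N^2$, so the absolute
values in a row of $A$ sum to at most $6N^3$, and hence $|\det A|\le W$. Gaussian
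elimination finds the solution and the determinant in $O(N^3)$ steps.
\end{proof}

\section{From vertical edges to right angles}\label{se:rac}

The idea of the last step is as follows. Stretch the drawing horizontally by a
large factor $\lambda$. In each crossing, $(b,d)$ stays vertical while the slope of
$(a,c)$ becomes $O(1/\lambda)$. Moving $d$ horizontally by $O(1/\lambda)$ then makes
the two edges perpendicular. Measured in the unstretched drawing, this is a move of
only $O(1/\lambda^2)$, too small to change which edges cross. Since crossings share
no vertices, all the moves can be made at once. The next lemma carries this out in
integers.

\begin{lemma}\label{le:stretch}
Let $W\ge2$ be an integer, and let $\Gamma$ be a straight-line IC-planar drawing with
vertex positions $(x(v),y(v))\in\{0,\dots,W\}^2$. Suppose that each crossing consists
of an edge $(a,c)$ with $x(c)-x(a)=2$ and an edge $(b,d)$ with $x(b)=x(d)$. For each
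crossing put
\[
  \delta(d)=\bigl(y(c)-y(a)\bigr)\bigl(y(d)-y(b)\bigr),
\]
and put $\delta(v)=0$ for all other vertices. Then the positions
\[
  p(v)=\bigl(\,2W^4x(v)-\delta(v),\ \ 2W^2y(v)\,\bigr)
\]
define a straight-line RAC grid drawing with the same pairs of crossing edges as
$\Gamma$.
\end{lemma}

\begin{proof}
Different crossings have disjoint sets of endpoints. Hence $\delta$ is well defined,
and $\delta(a)=\delta(b)=\delta(c)=0$ at each crossing. The vectors
\begin{align*}
  p(c)-p(a)&=\bigl(\,4W^4,\ \ 2W^2(y(c)-y(a))\,\bigr),\\
  p(d)-p(b)&=\bigl(-\delta(d),\ \ 2W^2(y(d)-y(b))\,\bigr)
\end{align*}
have inner product $-4W^4\delta(d)+4W^4\delta(d)=0$, so they are perpendicular.

We now check that $p$ defines a drawing with the same crossings as $\Gamma$. Scaling
the axes has no effect on this, so we may consider the positions
$(x(v)-\delta(v)/(2W^4),\,y(v))$ instead. Starting from $\Gamma$, move all vertices
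to these positions at constant speed, keeping the edges straight. As
$|\delta(v)|\le W^2$, every vertex, and hence every point of every edge, moves by at
most $1/(2W^2)\le 1/(4W)$.

In $\Gamma$, two vertices are at distance at least $1$. Moreover, the distance from
a vertex to a non-incident edge exceeds $1/(2W)$. Indeed, it is either a distance
between two vertices, or the height of a grid triangle with area at least $1/2$ over
a base of length at most $\sqrt2\,W$. Thus, during the motion, no vertex meets
another vertex or a non-incident edge. Two segments can begin or cease to cross, or
begin to overlap, only at such a meeting. So the pairs of crossing edges do not
change.
\end{proof}

\begin{theorem}[Brandenburg \emph{et al.}~\cite{bdeklm}]\label{th:main}
Given an IC-plane graph $G$ with $n$ vertices, a straight-line IC-planar RAC grid
drawing of $G$ can be computed in $O(n^3)$ time.
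\end{theorem}

\begin{proof}
Compute a frame $S$ with $N=O(n)$ vertices by Lemma~\ref{le:frame}, and draw
$S^\times$ by Lemmas~\ref{le:x} and~\ref{le:y}. This drawing is IC-planar
by~\ref{c:disjoint}. It satisfies the other hypotheses of Lemma~\ref{le:stretch} by
Lemma~\ref{le:x}\ref{x:quad} and because $3N\le W$. Apply Lemma~\ref{le:stretch}, and
delete the vertices and edges that are not in $G$. The result is a straight-line RAC
grid drawing of $G$ with the same pairs of crossing edges as the input, so it is
IC-planar. Lemma~\ref{le:y} takes $O(n^3)$ time, and everything else takes $O(n)$
time.
\end{proof}

The final coordinates are $O(W^5)$ in absolute value, so they have $O(n\log n)$
bits. With fraction-free Gaussian elimination~\cite{bareiss}, the same bound holds
for all intermediate numbers. The running time therefore remains polynomial if bit
operations are counted.

\section{Open Problems}\label{se:open}

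The proof leaves two quantitative questions about the method.

\begin{description}
\item[Problem 1.] Brandenburg \emph{et al.}~\cite[Theorem~3]{bdeklm} give IC-plane
graphs whose straight-line RAC drawings need area $2^{\Omega(n)}$, whereas our
analysis gives area $2^{O(n\log n)}$. Can the coordinates in
Section~\ref{se:vertical} be chosen so that stretching yields area $2^{O(n)}$?

\item[Problem 2.] The linear system is the only part of the algorithm that takes
more than linear time. Is there an equally simple replacement for it that uses
$O(n)$ arithmetic operations on integers of polynomial length?
\end{description}

\end{document}
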